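\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Optimal Rates for Compressed Subspace Matching on the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal is observed through $M$ random linear measurements, and the task is to choose, from a continuum of $K$-dimensional subspaces, one that approximates it almost as well as the best. Mantzel and Romberg bounded the loss of the least-squares rule by about $\sqrt{K(\Delta+\log K)/M}$, where $\Delta$ measures the covering numbers of the collection. Sharper embedding theorems lead to $\sqrt{(K+\Delta)/M}$. We determine the worst-case loss up to absolute constants. For least squares with Gaussian measurements it is $\sqrt{\Delta/M}$ when $M\ge2K$, with no dependence on $K$. We also find it for every $M>K$, where an extra logarithm turns out to be necessary. Over all decoders and all measurement ensembles the optimal loss is $\sqrt{\Delta/M}+\sqrt{K\Delta}/M$, and a correlation rule attains it with any isotropic subgaussian ensemble. In particular, a subspace can be matched from far fewer measurements than its dimension.
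\end{abstract}

\section{Introduction}

We study how many linear measurements of a signal are needed to choose a good subspace for it. Let $\{\calS_\theta:\theta\in\Theta\}$ be a collection of $K$-dimensional subspaces of $\R^N$ whose orthogonal projectors $P_\theta$ form a compact set. For a fixed signal $h_0\ne0$, put
\[
 E_\theta=\frac{\|h_0-P_\theta h_0\|_2}{\|h_0\|_2},\qquad
 \bar\theta\in\arg\min_{\theta\in\Theta}E_\theta,\qquad \bar E=E_{\bar\theta}.
\]
We observe only $y=\Phi h_0$, where $\Phi$ is a random $M\times N$ matrix. A \emph{decoder} is a rule, possibly randomized, that maps $(\Phi,y)$ to an index $\hat\theta$. It knows the collection, but it has no other information about $h_0$. Its loss is the \emph{gap} $\hat E^2-\bar E^2\in[0,1]$, where $\hat E=E_{\hat\theta}$.

Mantzel and Romberg \cite{MR} analyzed the least-squares decoder
\begin{equation}\label{eq:ls}
 \hat\theta\in\arg\min_{\theta\in\Theta}\ \min_{h\in\calS_\theta}\|y-\Phi h\|_2
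\end{equation}
for Gaussian $\Phi$. They call a collection \emph{geometrically regular} if its covering numbers in the metric $d(\theta_1,\theta_2)=\|P_{\theta_1}-P_{\theta_2}\|$ obey
\begin{equation}\label{eq:reg}
 \calN(\epsilon)\le N_0\,\epsilon^{-\alpha},\qquad 0<\epsilon\le1,
\end{equation}
and they set $\Delta=\log(8^\alpha N_0^2)+2$. We write $\calF(K,N_0,\alpha)$ for the class of these collections. The leading term of their main bound is
\begin{equation}\label{eq:MR}
 \hat E^2-\bar E^2\ \lesssim\ \sqrt{\frac{K(\Delta+\log K)}{M}}.
\end{equation}

Our results, Theorems~\ref{th:ls}--\ref{th:lslower} in Section~\ref{sec:main}, replace \eqref{eq:MR} by matching upper and lower bounds. For every $M>K$ and $N_0\ge2$, the worst-case gap of \eqref{eq:ls} over $\calF(K,N_0,\alpha)$ is of order
\begin{equation}\label{eq:rate1}
 \min\left\{1,\ \sqrt{\frac{\Delta+\alpha\log\frac{M}{M-K}}{M-K}}\right\}.
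\end{equation}
For $M\ge2K$ this is $\min\{1,\sqrt{\Delta/M}\}$. If we are free to choose the decoder and the distribution of $\Phi$, then for every $M\ge1$ the best worst-case gap is of order
\begin{equation}\label{eq:rate2}
 \min\left\{1,\ \sqrt{\frac{\Delta}{M}}+\frac{\sqrt{K\Delta}}{M}\right\}.
\end{equation}
The upper bounds are proved for arbitrary collections, without assuming \eqref{eq:reg}.

\subsection{Motivating applications}

Subspace matching covers the estimation of a pulse's arrival time from compressed samples \cite{smashed} and compressive matched-field processing \cite{MRS}. The dimension $K$ is large when the pulse is only partly known. An example from \cite{MR} is an unknown combination of $K$ windowed cosines of width $\sigma$, delayed by an unknown amount in $[0,T]$. For $T\ge\sigma$, the covering estimate given there has $\alpha=2$ and $\Delta\lesssim L:=\log(2KT/\sigma)$. The following numbers of measurements then guarantee a gap of at most $\epsilon$.
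\begin{center}
\begin{tabular}{ll}
 least squares, by \eqref{eq:MR} & $O(KL/\epsilon^2)$\\
 least squares, by optimal embedding \cite{Dirksen16} & $O((K+L)/\epsilon^2)$\\
 least squares, by Theorem~\ref{th:ls} & $K+O(L/\epsilon^2)$\\
 correlation decoder, by Theorem~\ref{th:corr} & $O(L/\epsilon^2+\sqrt{KL}/\epsilon)$
\end{tabular}
\end{center}

\subsection{Matching without embedding}

The proof of \eqref{eq:MR} first shows that $\Phi$ is nearly an isometry on every $\calS_\theta$. The distortion on a single subspace is already of order $\sqrt{K/M}$, so this approach cannot remove $K$.

However, the distortion affects all the subspaces in the same way. For $\|h_0\|_2=1$ and fixed $\theta$, the scaled residual $\sqrt M\dist(y,\Phi\calS_\theta)$ has the law of $E_\theta\,\chi_{M-K}$. This fact is classical, and for a collection of $Q$ subspaces a union bound turns it into the rate $\sqrt{\log Q/(M-K)}$.

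The difficulty on the continuum is to control how the residual moves with $\theta$, including when $M$ is so close to $K$ that the least-squares problems are badly conditioned. We show that, after truncation, the residual has subgaussian increments, and that \eqref{eq:ls} can distinguish subspaces down to the scale $\sqrt{(M-K)/M}$. The numerator in \eqref{eq:rate1} is the entropy of the collection at that scale.

\subsection{Related work}

Dirksen \cite{Dirksen16} proved that a subgaussian matrix embeds a union of subspaces with distortion $O((\sqrt K+\gamma_2(\Theta,d))/\sqrt M)$, where $\gamma_2$ is Talagrand's functional. Used in the argument of \cite{MR}, his embedding bounds give a gap of order $\sqrt{(K+\Delta)/M}$. This is the best earlier estimate we know for the continuum. Further work on infinite unions of subspaces can be found in \cite{Wiese}.

For a single subspace, \eqref{eq:ls} is sketched least squares. The expected relative excess error of the \emph{fitted vector} is exactly $K/(M-K-1)$ \cite{BP}, and Epperly and Webber \cite{EW} show that no oblivious sketch does essentially better. Arguments that pass through the fitted vector therefore keep a term $K/M$. Our bounds have no such term because they concern only the choice of subspace.

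The energy explained by one $K$-dimensional linear model can be estimated from about $\sqrt K$ random measurements \cite{Dicker,VG,KV}, and this many are needed \cite{VV}. The decoder in Theorem~\ref{th:corr} is a split-sample form of the quadratic estimators in those papers. For a finite collection and Gaussian $\Phi$, that theorem is close to what they give with a union bound. What we add is uniformity over arbitrary collections, for all subgaussian ensembles, together with the matching lower bound for selection. A rate of the same shape occurs for classical shadows of pure states \cite{GPS}.

Among our tools, Lemma~\ref{lm:inc} extends a symmetry argument of Schechtman \cite{Schechtman} from vectors to subspaces. The lower bounds use Fano's method, Gordon's comparison inequality \cite{Gordon}, and Szarek's estimate of intermediate singular values \cite{Szarek}.

\section{Main results}\label{sec:main}

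Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the operator norm and $\|X\|_{\psi_2}=\inf\{s>0:\Ex e^{X^2/s^2}\le2\}$. A \emph{standard Gaussian} matrix has independent $\mathrm{Normal}(0,1)$ entries. We put $G=\sqrt M\,\Phi$ and, when $M>K$,
\[
 m=M-K,\qquad \kappa=\sqrt{M/m}.
\]

For a metric space $(T,\varrho)$, let $\gamma_2(T,\varrho)=\inf\sup_{x\in T}\sum_{k\ge0}2^{k/2}\diam A_k(x)$. The infimum is over nested partitions $\mathcal A_k$ of $T$ with $|\mathcal A_0|=1$ and $|\mathcal A_k|\le2^{2^k}$, and $A_k(x)$ is the cell that contains $x$. We measure the complexity of the collection at scale $1/s$ by
\[
 \Gamma(s)=\gamma_2\big(\Theta,\min\{1,s\,d\}\big),\qquad s\ge1.
\]
The definition gives $\Gamma(s')\le(s'/s)\Gamma(s)$ for $s'\ge s$. We check in Section~\ref{sec:reg} that under \eqref{eq:reg},
\begin{equation}\label{eq:dudley}
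 \Gamma(s)^2\le C(\Delta+\alpha\log s).
\end{equation}

The first theorem concerns the decoder of \cite{MR}. It applies to every $\hat\theta$ whose residual in \eqref{eq:ls} is at most that of $\bar\theta$.

\begin{theorem}\label{th:ls}
Let $G$ be standard Gaussian, $M>K$ and $t\ge1$. For any collection and any fixed $h_0$, the decoder \eqref{eq:ls} has the following properties.
\begin{enumerate}
\item[(a)] With probability at least $1-3e^{-t}$,
\[
 \tfrac12(\hat E^2-\bar E^2)\ \le\ \hat E-\bar E\ \le\ C\,\frac{\Gamma(\kappa)+\sqrt t}{\sqrt{M-K}}.
\]
\item[(b)] If $\bar E>0$ and $\varepsilon:=(\Gamma(\kappa/\bar E)+\sqrt t)/\sqrt{M-K}\le c$, then with probability at least $1-2e^{-t}$,
\[
 \hat E^2-\bar E^2\le C\varepsilon\,\bar E^2.
\]
\end{enumerate}
\end{theorem}

When $M\le K$, the residual in \eqref{eq:ls} vanishes almost surely at each fixed $\theta$, so a different decoder is needed. Take two disjoint blocks $\Phi_1,\Phi_2$ of $\lfloor M/2\rfloor$ rows of $\Phi$, with measurements $y_1,y_2$, and let
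\begin{equation}\label{eq:corr}
 \hat\theta\in\arg\max_{\theta\in\Theta}\ \ip{P_\theta\Phi_1^\T y_1}{P_\theta\Phi_2^\T y_2}.
\end{equation}

\begin{theorem}\label{th:corr}
Let $M\ge2$ and $t\ge1$. Suppose that the rows $\phi_i$ of $G$ are independent, with $\Ex\phi_i\phi_i^\T=I$ and $\|\ip{\phi_i}{v}\|_{\psi_2}\le\beta\|v\|_2$ for all $v$. For any collection and any fixed $h_0$, with probability at least $1-6e^{-t}$ the decoder \eqref{eq:corr} satisfies
\[
 \hat E^2-\bar E^2\ \le\ C_\beta\,\big(\Gamma(1)+\sqrt t\,\big)\left(\frac1{\sqrt M}+\frac{\sqrt K}{M}\right),
\]
where $C_\beta$ depends only on $\beta$.
\end{theorem}

The next theorem shows that no decoder and no ensemble can do better.

\begin{theorem}\label{th:minimax}
Let $K,M\ge1$, $N_0\ge2$, $\alpha\ge0$ and $0<E\le1$, and let $N$ be sufficiently large. Let $\Phi$ have any distribution on the $M\times N$ matrices.
\begin{enumerate}
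\item[(a)] There is a collection in $\calF(K,N_0,\alpha)$ on which every decoder, for some signal and with probability at least $1/4$, has
\[
 \hat E^2-\bar E^2\ge c\min\left\{1,\ \sqrt{\frac\Delta M}+\frac{\sqrt{K\Delta}}{M}\right\}.
\]
\item[(b)] There is a collection in $\calF(K,N_0,\alpha)$ on which every decoder, for some signal with $E/12\le\bar E\le E$ and with probability at least $1/4$, has
\[
 \hat E^2-\bar E^2\ge cE^2\min\left\{1,\ \sqrt{\frac{\Delta+\alpha\log(1/E)}{M}}\right\}.
\]
\end{enumerate}
If $\Delta\ge C\log(2KM)$, the collections can be chosen independently of the distribution of $\Phi$. The bounds then hold even for a matrix designed for the collection.
\end{theorem}

Thus for $M\ge2K$, both parts of Theorem~\ref{th:ls} are optimal among all decoders. For $M$ closer to $K$, the case of finite collections suggests that \eqref{eq:ls} might achieve $\sqrt{\Delta/(M-K)}$. Our last theorem shows that it does not, and that Theorem~\ref{th:ls} is sharp in this range too.

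\begin{theorem}\label{th:lslower}
Let $G$ be standard Gaussian, $M>K\ge1$, $N_0\ge2$, $\alpha\ge0$ and $0<E\le1$, and let $N$ be sufficiently large. There are a collection in $\calF(K,N_0,\alpha)$ and a signal with $E/12\le\bar E\le E$ such that, with probability at least $1/4$, the decoder \eqref{eq:ls} has
\[
 \hat E^2-\bar E^2\ge cE^2\min\left\{1,\ \sqrt{\frac{\Delta+\alpha\log\frac{M}{(M-K)E}}{M-K}}\right\}.
\]
\end{theorem}

For instance, take $N_0=2$, $\alpha=1$, $E=1$ and $M=K+\lceil\log K\rceil$. The gap stays bounded below as $K\to\infty$, although $\Delta/(M-K)\to0$.

We do not treat adaptively chosen measurements, or least squares with non-Gaussian $\Phi$. We also leave open the best dependence on $\bar E$ over all decoders when $M<2K$.

\section{Collections of subspaces with geometric regularity}\label{sec:reg}

Suppose that \eqref{eq:reg} holds. Dudley's bound on $\gamma_2$ \cite[Sec.~1.2]{Talagrand} and the Cauchy--Schwarz inequality give
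\[
 \Gamma(s)^2\le C\int_0^1\log\calN(u/s)\,du\le C(\log N_0+\alpha+\alpha\log s),
\]
which proves \eqref{eq:dudley}. The rates \eqref{eq:rate1} and \eqref{eq:rate2} now follow from the four theorems.

We can also solve for the number of measurements. Let $N_0\ge2$ and $\epsilon\le c$, and ask for a gap of at most $\epsilon$ with probability $0.9$, uniformly over the class, the signal and $N$. By \eqref{eq:rate2}, the best decoder needs
\[
 M\asymp\frac{\Delta}{\epsilon^2}+\frac{\sqrt{K\Delta}}{\epsilon},
\]
while least squares needs
\[
 M-K\asymp\frac{\Delta+\alpha\log(1+K\epsilon^2/\Delta)}{\epsilon^2}.
\]
To verify the second formula, put $x=K\epsilon^2/\Delta$ and $\lambda=m\epsilon^2/\Delta$. By \eqref{eq:rate1}, the requirement is $\lambda\Delta\gtrsim\Delta+\alpha\log(1+x/\lambda)$. The stated value of $m$ is sufficient because $\log(1+x/\lambda)\le\log(1+x)$ for $\lambda\ge1$. It is necessary because $\log(1+x)\le\log(1+x/\lambda)+\lambda$ and $\alpha\le\Delta$.

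\section{Technical details}

The standard results that we use are stated in Section~\ref{sec:tools}. The decoders \eqref{eq:ls} and \eqref{eq:corr} are invariant under scaling of $h_0$, so we take $\|h_0\|_2=1$ when we analyze them. We write
\[
 F_\theta=\dist(Gh_0,G\calS_\theta),
\]
so that \eqref{eq:ls} minimizes $F_\theta$. If $G$ is standard Gaussian and $M>K$, then $G(h_0-P_\theta h_0)$ is independent of $G\calS_\theta$, and hence $F_\theta$ has the law of $E_\theta\chi_m$.

\subsection{Increments between subspaces}

\begin{lemma}\label{lm:inc}
Let $\calT_1,\calT_2$ be $k$-dimensional subspaces whose projectors differ by $\delta$ in operator norm, and let $G$ be standard Gaussian. There are matrices $W_1,W_2$ whose columns are orthobases of $\calT_1,\calT_2$, with $\|W_1-W_2\|\le\sqrt2\,\delta$, such that
\[
 \|f(GW_1)-f(GW_2)\|_{\psi_2}\le CL\delta
\]
for every function $f$ that is $L$-Lipschitz in the Frobenius norm.
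\end{lemma}

\begin{proof}
By the singular value decomposition, we can choose the bases so that $W_1^\T W_2=\diag(\cos\varphi_i)$, where $\varphi_i\in[0,\pi/2]$ are the principal angles. Then $\max_i\sin\varphi_i=\delta$. Put $A=(W_1+W_2)/2$ and $B=(W_1-W_2)/2$. We have $A^\T B=0$ and $\|B\|=\max_i\sin(\varphi_i/2)\le\delta/\sqrt2$.

The matrices $GA$ and $GB$ are therefore independent. Given $GA$, the map
\[
 G'\mapsto f(GA+G'B)-f(GA-G'B)
\]
is odd and $2L\|B\|$-Lipschitz. It has mean zero when $G'$ is standard Gaussian, and Gaussian concentration completes the proof.
\end{proof}

Taking $k=1$ and $f=\|\cdot\|_2$ gives, for unit vectors $v_1,v_2$,
\begin{equation}\label{eq:vec}
 \big\|\,\|Gv_1\|_2-\|Gv_2\|_2\,\big\|_{\psi_2}\le C\|v_1-v_2\|_2.
\end{equation}

\subsection{Proof of Theorem~\ref{th:ls}}

The theorem follows from a uniform bound on the residuals.

\begin{proposition}\label{pr:unif}
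Let $0<\rho\le1$, $t\ge1$ and $\Theta_\rho=\{\theta:E_\theta\ge\rho\}$. If $\varepsilon_\rho:=(\Gamma(\kappa/\rho)+\sqrt t)/\sqrt m\le c_0$, then with probability at least $1-2e^{-t}$,
\[
 \sup_{\theta\in\Theta_\rho}\left|\frac{F_\theta}{\sqrt m\,E_\theta}-1\right|\le C_0\,\varepsilon_\rho .
\]
Here $c_0$ and $C_0$ are absolute constants.
\end{proposition}

For part (b) of the theorem, take $\rho=\bar E$, so that $\Theta_\rho=\Theta$. Then $F_{\hat\theta}\le F_{\bar\theta}$ gives $(1-C_0\varepsilon)\hat E\le(1+C_0\varepsilon)\bar E$, which is the claim.

For part (a), let $\varepsilon=(\Gamma(\kappa)+\sqrt t)/\sqrt m$ and $\rho=\bar E+A\varepsilon$, where $A=\max\{1/c_0,C_0+2\}$. We may assume that $\rho\le1$. Then $\varepsilon_\rho\le\varepsilon/\rho\le1/A$. By the proposition, every $\theta\in\Theta_\rho$ has
\[
 F_\theta\ge\sqrt m\,\rho\,(1-C_0\varepsilon/\rho)\ge\sqrt m(\bar E+2\varepsilon).
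\]
With probability at least $1-e^{-t}$ we also have $F_{\bar\theta}\le\bar E(\sqrt m+\sqrt{2t})<\sqrt m(\bar E+2\varepsilon)$. Hence $\hat\theta\notin\Theta_\rho$, that is, $\hat E<\bar E+A\varepsilon$.

\begin{proof}[Proof of Proposition~\ref{pr:unif}]
For $\theta\in\Theta_\rho$, let $u_\theta=(h_0-P_\theta h_0)/E_\theta$ and $\calT_\theta=\calS_\theta\oplus\R u_\theta$. Consider two indices $\theta_1,\theta_2\in\Theta_\rho$ and put $\delta=d(\theta_1,\theta_2)/\rho$. Then $\|u_{\theta_1}-u_{\theta_2}\|_2\le2\delta$. The projectors $P_{\theta_i}+u_{\theta_i}u_{\theta_i}^\T$ onto $\calT_{\theta_i}$ therefore differ by at most $3\delta$. We will chain twice in the metric $\min\{1,\kappa\delta\}$, whose $\gamma_2$ functional on $\Theta_\rho$ is at most $\Gamma(\kappa/\rho)$.

\medskip\noindent\emph{Step 1: uniform conditioning.}
Let $s_\theta$ be the smallest singular value of $G$ restricted to $\calT_\theta$, and set
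\[
 \tau=\frac{m}{2e^2\sqrt M},\qquad Y_\theta=\max\{2\tau-s_\theta,0\},\qquad
 \calG=\Big\{\inf_{\theta\in\Theta_\rho}s_\theta\ge\tau\Big\}.
\]
Since $\dim\calT_\theta=K+1$, Proposition~\ref{pr:sv}(b) gives $\Pb(s_\theta\le2\tau)\le e^{-m}$. By \eqref{eq:ind}, $\|Y_\theta\|_{\psi_2}\le C\tau/\sqrt m\le C/\kappa$. The smallest singular value is $1$-Lipschitz, so Lemma~\ref{lm:inc} gives $\|Y_{\theta_1}-Y_{\theta_2}\|_{\psi_2}\le C\delta$. Together these bounds show that
\[
 \|Y_{\theta_1}-Y_{\theta_2}\|_{\psi_2}\le(C/\kappa)\min\{1,\kappa\delta\}.
\]
By Proposition~\ref{pr:chain}, with probability at least $1-e^{-t}$,
\[
 \sup_{\theta\in\Theta_\rho} Y_\theta\le C\varepsilon_\rho\sqrt m/\kappa=C\varepsilon_\rho\,m/\sqrt M .
\]
This is at most $\tau$ if $c_0$ is small enough. Hence $\Pb(\calG)\ge1-e^{-t}$.

\medskip\noindent\emph{Step 2: the truncated residual.}
For an $M\times(K+1)$ matrix $B$ and a unit vector $\nu$, define
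\[
 z(B,\nu)=\min\{\|Bx\|_2:\ip{\nu}{x}=1\},\qquad \bar z(B,\nu)=\min\{z(B,\nu),2\sqrt m\}.
\]
If $W$ is an orthobasis of $\calT_\theta$, then $F_\theta/E_\theta=z(GW,W^\T u_\theta)$. Consider the process
\[
 X_\theta=\one_{\calG}\,\big(\min\{F_\theta/E_\theta,2\sqrt m\}-\sqrt m\,\big).
\]
Since $F_\theta/E_\theta$ has the law of $\chi_m$, we have $\|X_\theta\|_{\psi_2}\le C$. We claim that
\begin{equation}\label{eq:claim}
 \|X_{\theta_1}-X_{\theta_2}\|_{\psi_2}\le C\kappa\delta .
\end{equation}
Take the bases $W_1,W_2$ of $\calT_{\theta_1},\calT_{\theta_2}$ from Lemma~\ref{lm:inc}, and let $\nu_i=W_i^\T u_{\theta_i}$. Then
\[
 \|\nu_1-\nu_2\|_2=\|W_2\nu_1-u_{\theta_2}\|_2\le\|W_2-W_1\|+\|u_{\theta_1}-u_{\theta_2}\|_2\le7\delta .
\]
We split the increment as $X_{\theta_1}-X_{\theta_2}=\one_\calG D_1+\one_\calG D_2$, where
\[
 D_1=\bar z(GW_1,\nu_1)-\bar z(GW_2,\nu_1),\qquad D_2=\bar z(GW_2,\nu_1)-\bar z(GW_2,\nu_2).
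\]

\medskip\noindent\emph{Step 3: moving the subspace.}
Let $R=2\sqrt m/\tau=4e^2\kappa$, and define
\[
 f(B)=\min\Big\{2\sqrt m,\ \min\{\|Bx\|_2:\ip{\nu_1}{x}=1,\ \|x\|_2\le R\}\Big\}.
\]
This function is $R$-Lipschitz. If $s_{\min}(B)\ge\tau$, then every $x$ with $\|x\|_2>R$ has $\|Bx\|_2>2\sqrt m$, and so $f(B)=\bar z(B,\nu_1)$. On $\calG$ we therefore have $D_1=f(GW_1)-f(GW_2)$. Lemma~\ref{lm:inc} gives $\|\one_\calG D_1\|_{\psi_2}\le C\kappa\delta$.

\medskip\noindent\emph{Step 4: moving the normal vector.}
Let $B=GW_2$, which is standard Gaussian. We have $1/z(B,\nu)=\|(B^\T B)^{-1/2}\nu\|_2$. Since $\bar z\le2\sqrt m$ and $1/\bar z=\max\{1/z,1/(2\sqrt m)\}$,
\begin{equation}\label{eq:recip}
 |D_2|\le4m\left|\frac1{z(B,\nu_1)}-\frac1{z(B,\nu_2)}\right|.
\end{equation}
On $\calG$ this gives the crude bound $|D_2|\le28m\delta/\tau\le C\sqrt m\,\kappa\delta$.

For a finer bound, let $H\subset\R^{K+1}$ be a plane that contains $\nu_1$ and $\nu_2$. Restrict $B$ to $H$ and project onto the orthogonal complement of $BH^\perp$. In orthonormal coordinates the result is an $(m+1)\times2$ standard Gaussian matrix $B'$. Minimizing first over the component of $x$ in $H^\perp$ shows that $z(B,\nu)=z(B',\nu)$ for $\nu\in H$. Let $J$ be the rotation of $H$ by a right angle. The formula for the inverse of a $2\times2$ matrix gives
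\[
 \frac1{z(B',\nu)}=\frac{\|B'J\nu\|_2}{\sqrt{\det(B'^\T B')}} .
\]
The determinant is a product of independent $\chi^2_{m+1}$ and $\chi^2_m$ variables. By \eqref{eq:chi}, the event $\mathcal B$ that the denominator is below $m/4$ has probability at most $2e^{-m/4}$. Using \eqref{eq:recip} off $\mathcal B$ and the crude bound on $\mathcal B$, we get
\[
 \one_\calG|D_2|\le16\,\big|\|B'J\nu_1\|_2-\|B'J\nu_2\|_2\big|+C\sqrt m\,\kappa\delta\,\one_{\mathcal B}.
\]
By \eqref{eq:vec} and \eqref{eq:ind}, the right side has $\psi_2$ norm at most $C\kappa\delta$. This proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 5: chaining.}
The process $X_\theta$ has continuous paths, and its increments have $\psi_2$ norm at most $C\min\{1,\kappa\delta\}$. By Proposition~\ref{pr:chain}, $\sup_\theta|X_\theta|\le C\varepsilon_\rho\sqrt m$ with probability at least $1-e^{-t}$. For small $c_0$ this is less than $\sqrt m$. On $\calG$ the truncation is then inactive at every $\theta$, and the proposition follows.
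\end{proof}

\subsection{Proof of Theorem~\ref{th:corr}}

In this proof the constants may depend on $\beta$. Put $\Gamma_t=\Gamma(1)+\sqrt t$ and $n=\lfloor M/2\rfloor$. The gap is at most $1$, so we may assume that $\Gamma_t^2\le cM$. For $k=1,2$, let $I_k$ index the rows of $\Phi_k$, and define
\[
 z_k=\frac1n\sum_{i\in I_k}\ip{\phi_i}{h_0}\phi_i,\qquad
 \calG_k=\Big\{\sum_{i\in I_k}\ip{\phi_i}{h_0}^2\le2n\Big\},\qquad
 \xi_k=\sqrt n\,(z_k-h_0)\one_{\calG_k}.
\]
The decoder maximizes $\ip{z_1}{P_\theta z_2}$. Bernstein's inequality gives $\Pb(\calG_k^c)\le2e^{-cn}\le2e^{-t}$.

We first show that $\|\ip{\xi_k}{v}\|_{\psi_2}\le C$ for every unit vector $v$. For $u\le4\sqrt n$, Bernstein's inequality gives $\Pb(|\ip{\xi_k}{v}|>u)\le2e^{-cu^2}$ directly. For $u>4\sqrt n$, we use the Cauchy--Schwarz bound
\[
 |\ip{\xi_k}{v}|\le\sqrt n+\sqrt2\,\Big(\sum_{i\in I_k}\ip{\phi_i}{v}^2\Big)^{1/2}.
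\]
Thus $|\ip{\xi_k}{v}|>u$ forces $\sum_{i\in I_k}(\ip{\phi_i}{v}^2-1)>7u^2/32$. This again has probability at most $2e^{-cu^2}$.

On $\calG_1\cap\calG_2$ we have
\begin{equation}\label{eq:score}
 \ip{z_1}{P_\theta z_2}-\|P_\theta h_0\|_2^2=\frac{\ip{\xi_1+\xi_2}{P_\theta h_0}}{\sqrt n}+\frac{\ip{\xi_1}{P_\theta\xi_2}}{n}.
\end{equation}
The first numerator has $\psi_2$ norm at most $C$, and its increments have $\psi_2$ norm at most $Cd$. By Proposition~\ref{pr:chain}, it is uniformly at most $C\Gamma_t$ in absolute value, with probability at least $1-e^{-t}$.

For the second numerator, we apply Proposition~\ref{pr:compare} twice, conditioning each time on the other vector. This replaces the independent vectors $\xi_1,\xi_2$ by independent standard Gaussian vectors $g_1,g_2$. With $g_\pm=(g_1\pm g_2)/\sqrt2$, we have $2\ip{g_1}{P_\theta g_2}=\|P_\theta g_+\|_2^2-\|P_\theta g_-\|_2^2$. Hence
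\[
 \Big\|\sup_\theta|\ip{\xi_1}{P_\theta\xi_2}|\Big\|_{L_t}\le C\,\big\|2\sqrt K\,Z+Z^2\big\|_{L_t},
 \qquad Z=\sup_\theta\big|\|P_\theta g_1\|_2-\sqrt K\big|.
\]
Lemma~\ref{lm:inc}, applied to the one-row matrix $g_1^\T$, and Proposition~\ref{pr:chain} give $\|Z\|_{L_{2t}}\le C\Gamma_t$. By Markov's inequality, the second numerator is uniformly at most $C\Gamma_t(\sqrt K+\Gamma_t)$ in absolute value, with probability at least $1-e^{-t}$.

The gap is at most twice the supremum of the absolute value of \eqref{eq:score}. Since $\Gamma_t^2/n\le C\Gamma_t/\sqrt M$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th:minimax}}

In this proof the signals are not normalized. Let
\[
 \eta=E/4,\quad b=\sqrt{1-\eta^2},\quad Q=\lfloor N_0(2/E)^\alpha\rfloor,\quad n=\lceil C_1M(K+\log Q)\rceil,
\]
where $C_1$ is a large constant. Since $N_0\ge2$, we have $Q\ge2$ and $\log Q\ge(\Delta+\alpha\log(1/E))/10$. We work in $\R^K\oplus\R^n\subset\R^N$.

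\medskip\noindent\emph{The collection.}
For $n\times K$ matrices $U_1,\dots,U_Q$ with orthonormal columns, let $\calS_j$ be the range of $V_j=\binom{bI}{\eta U_j}$. The distances satisfy $d(i,j)\le\|V_i-V_j\|\le E/2$. So $\calN(\epsilon)=1$ for $\epsilon\ge E/2$, and $\calN(\epsilon)\le Q\le N_0\epsilon^{-\alpha}$ otherwise. The collection therefore lies in $\calF(K,N_0,\alpha)$.

Let $W=W(\Phi)$ be an $n\times M$ matrix with orthonormal columns whose span contains the $\R^n$ components of the rows of $\Phi$. Put $D_j=U_jU_j^\T-(K/n)I$ and $\delta=10^{-5}/\sqrt M$. We choose the $U_j$ so that
\begin{equation}\label{eq:design}
 \max_{i\ne j}\|U_i^\T U_j\|\le\delta,\quad
 \Ex_\Phi\frac1Q\sum_j\|W^\T U_je_1\|_2^2\le\frac{10M}{n},\quad
 \Ex_\Phi\frac1Q\sum_j\|W^\T D_jW\|_F^2\le\frac{20KM^2}{n^2}.
\end{equation}

To see that this is possible, draw the $U_j$ independently and uniformly. For unit vectors $x,x'$ and $i\ne j$, we have $\Pb(|\ip{U_ix}{U_jx'}|>u)\le2e^{-nu^2/2}$. A union bound over pairs and over $1/4$-nets of size $9^K$ gives the first property with probability at least $0.9$, if $C_1$ is large.

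Next, for orthogonal unit vectors $v,v'$,
\begin{equation}\label{eq:mom}
 \Ex(v^\T D_jv)^2=\frac{2K(n-K)}{n^2(n+2)}\le\frac{2K}{n^2},\qquad
 \Ex(v'^\T D_jv)^2\le\frac{\Ex\|U_j^\T v\|_2^2}{n-1}\le\frac{2K}{n^2}.
\end{equation}
The first identity is the variance of a beta variable, and the second bound uses invariance under rotations that fix $v$. Also $\Ex\|W^\T U_je_1\|_2^2=M/n$. By Markov's inequality, each of the other two properties in \eqref{eq:design} holds with probability at least $0.9$.

Suppose now that $\Delta\ge C\log(2KM)$ with $C$ large. Then $Q\ge100n^4$. The averages
\[
 \frac1Q\sum_jU_je_1e_1^\T U_j^\T\qquad\text{and}\qquad\frac1Q\sum_jD_j\otimes D_j
\]
have mean-square Frobenius deviations from their means of at most $1/Q$ and $K^2/Q$. With probability at least $0.98$, they are within $1/n$ and $K/n^2$ of those means. By \eqref{eq:mom} and the identity $(v'^\T Dv)^2=(v'\otimes v')^\T(D\otimes D)(v\otimes v)$, the last two bounds in \eqref{eq:design} then hold for \emph{every} $W$. So in this case one collection serves all distributions of $\Phi$.

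\medskip\noindent\emph{Two random signals.}
Set
\[
 a_1=\tfrac1{100}\min\{1,\sqrt{\log Q/M}\},\qquad a_2=\tfrac1{100}\min\{1,\sqrt{K\log Q}/M\}.
\]
Draw $J$ uniformly from $\{1,\dots,Q\}$, and draw standard Gaussian vectors $\xi\in\R^n$ and $\zeta\in\R^K$, all independently of each other and of $\Phi$. Let $w=U_Jx+\xi/\sqrt n$, and consider the two models
\[
 \text{(I)}\ \ x=a_1e_1,\ \ h_0=(be_1,\eta w);\qquad\qquad
 \text{(II)}\ \ x=\sqrt{a_2/K}\,\zeta,\ \ h_0=(0,w).
\]
Call the draw \emph{typical} if
\[
 \max_i\|U_i^\T\xi\|_2\le\delta\sqrt n,\qquad 0.9\le\|\xi\|_2/\sqrt n\le1.1,\qquad 10^{-4}\le\|\zeta\|_2^2/K\le100 .
\]
By Gaussian concentration, \eqref{eq:chi} and Markov's inequality, this has probability at least $0.95$ when $C_1$ is large. For a typical draw in either model, $10\delta\le\|x\|_2\le1$, and so
\[
 \|U_J^\T w-x\|_2\le0.1\|x\|_2,\qquad \|U_i^\T w\|_2\le0.2\|x\|_2\quad(i\ne J).
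\]

In model (I), $V_i^\T h_0=b^2e_1+\eta^2U_i^\T w$. Its norm is at least $b^2+0.9\eta^2a_1$ for $i=J$, and at most $b^2+0.2\eta^2a_1$ for $i\ne J$. Since $0.9\le\|h_0\|_2\le1.1$, every $i\ne J$ has gap at least $c\eta^2a_1$. Moreover,
\[
 0.8\eta\le\eta\|(I-U_JU_J^\T)w\|_2\le\dist(h_0,\calS_J)\le\|h_0-V_Je_1\|_2\le2.1\eta,
\]
so $E/12\le\bar E\le E$.

In model (II), $V_i^\T h_0=\eta U_i^\T w$, $\|x\|_2^2\ge10^{-4}a_2$ and $\|h_0\|_2\le2.1$. Hence every $i\ne J$ has gap at least $c\eta^2a_2$.

\medskip\noindent\emph{The index cannot be identified.}
In both models $y$ is a function of $\Phi$ and $\sqrt n\,W^\T w$. Condition on $\Phi$ and on $J=j$.

In model (I), the vector $\sqrt n\,W^\T w$ is Gaussian with identity covariance. Its Kullback--Leibler divergence from $\mathrm{Normal}(0,I)$ is $\frac12na_1^2\|W^\T U_je_1\|_2^2$.

In model (II), it is centered Gaussian with covariance $(1+a_2)I+(na_2/K)W^\T D_jW\succeq I$. Its divergence from $\mathrm{Normal}(0,(1+a_2)I)$ is $\frac12\sum_l(\mu_l-\log(1+\mu_l))$, where the $\mu_l$ are the eigenvalues of $\frac{na_2}{K(1+a_2)}W^\T D_jW$. These are at least $-1/2$, so $\mu_l-\log(1+\mu_l)\le\mu_l^2$. The divergence is therefore at most $\frac12(na_2/K)^2\|W^\T D_jW\|_F^2$.

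By \eqref{eq:design}, the averages of these divergences over $j$ and $\Phi$ are at most $5a_1^2M$ and $10a_2^2M^2/K$. Both are at most $(\log Q)/1000$. By Lemma~\ref{lm:fano}, any decoder returns $J$ with probability at most $0.6$. So with probability at least $0.35$, the draw is typical and the decoder errs. It follows that for some fixed typical draw, the decoder errs with probability at least $1/4$.

Model (I) proves part (b). For part (a), take $E=1$ and use the model with the larger of $a_1$ and $a_2$. \qed

\subsection{Proof of Theorem~\ref{th:lslower}}

Write $\Lambda_1=\Delta+\alpha\log(1/E)$ and $\Lambda_2=\alpha\log(M/m)$. We use one construction for each of these terms.

For the first, take the collection of lines $\ell_j\subset\R^{N'}$ that Theorem~\ref{th:minimax}(b) provides for dimension $1$ and $m+1$ Gaussian measurements. Put $\calS_j=\R^{K-1}\oplus\ell_j$ and take $h_0\in\R^{N'}$. This changes neither the distances $d(i,j)$ nor the errors $E_j$. Projecting out $G\R^{K-1}$ gives $F_j=\dist(G'h_0,G'\ell_j)$, where $G'$ is an $(m+1)\times N'$ standard Gaussian matrix. So \eqref{eq:ls}, with ties broken by index, is a decoder for the smaller problem. For some admissible signal, its gap is at least $cE^2\min\{1,\sqrt{\Lambda_1/(m+1)}\}$ with probability at least $1/4$.

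This proves the theorem unless $m\ge A$ and $\Lambda_2\ge A\Lambda_1$, where $A$ is a large absolute constant of our choice. We assume both from now on. Since $\Delta\ge2+2\alpha$, the quantities $m$, $\Lambda_2$ and $M/m$ are then as large as we wish.

The second construction rests on the following lemma. It says that the left null space of a nearly square Gaussian matrix turns almost completely under a small perturbation.

\begin{lemma}\label{lm:null}
Let $M'\ge20m$ and $0<\sigma\le1$. Let $A_1,B$ be independent standard Gaussian $M'\times(M'-m)$ matrices, and put $A_2=\sqrt{1-\sigma^2}A_1+\sigma B$. Let $\Pi_i$ be the projector onto $\range(A_i)^\perp$. With probability at least $1-Ce^{-cm}$,
\[
 \|\Pi_2\Pi_1\|\le C\sigma^{-1}\sqrt{m/M'} .
\]
\end{lemma}

\begin{proof}
Append $m$ independent Gaussian columns to $A_2$, and apply Proposition~\ref{pr:sv}(c) with $l=10m$. Intersect the resulting $10m$-dimensional subspace with $\R^{M'-m}\times\{0\}$. With probability at least $1-Ce^{-cm}$, this gives a subspace of dimension $9m$ on which $A_2$ has norm at most $Cm/\sqrt{M'}$.

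The same bound then holds for $D=(I-\Pi_1)A_2$. By the min-max principle, it holds for $D$ on the span $\mathcal X$ of the right singular vectors of its $9m$ smallest singular values.

Given $A_1$, the matrix $\Pi_1A_2=\sigma\Pi_1B$ is independent of $D$, and hence of $\mathcal X$. So $\Pi_1B$, as a map from $\mathcal X$ to $\range(\Pi_1)$, is an $m\times9m$ standard Gaussian matrix. By Proposition~\ref{pr:sv}(a), its $m$ singular values are all at least $\sqrt m$, with probability at least $1-e^{-m/2}$.

Each unit vector $u\in\range(\Pi_1)$ can then be written as $u=\Pi_1A_2x$ with $x\in\mathcal X$ and $\|x\|_2\le1/(\sigma\sqrt m)$. Since $A_2x=u+Dx$ and $\Pi_2A_2=0$, we get $\|\Pi_2u\|_2\le\|Dx\|_2\le C\sigma^{-1}\sqrt{m/M'}$.
\end{proof}

With a small absolute constant $c_1\le1$, set
\[
 \eta=(m/M)^{1/4},\qquad Q=\big\lfloor\min\{(M/m)^{\alpha/8},e^{c_1m}\}\big\rfloor,\qquad q=\sqrt{\log Q},\qquad\omega=\frac{q}{8\sqrt m}.
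\]
Then $Q$ is large, and $q^2\ge c\min\{\Lambda_2,m\}$. Choose vectors $v_0,v_1$ and $N\times(K-1)$ matrices $U_0,\dots,U_Q$ so that these vectors and all the columns together form an orthonormal system. Let
\[
 h_0=\sqrt{1-E^2}\,v_0+Ev_1,\qquad \calS_j=\R v_0\oplus\range\big(\sqrt{1-\eta^2}\,U_0+\eta U_j\big),\quad1\le j\le Q.
\]
Each of these subspaces has $E_j=E$. Add one more $K$-dimensional subspace $\calS_0$ with $E_0=(1-\omega)E$. Then $E/12\le\bar E\le E$, and every $j\ge1$ has gap at least $\omega E^2$.

The subspaces $\calS_1,\dots,\calS_Q$ have diameter at most $2\eta\le(m/M)^{1/8}$. So $\calN(\epsilon)\le2$ for $\epsilon\ge(m/M)^{1/8}$, and $\calN(\epsilon)\le Q+1\le2\epsilon^{-\alpha}$ otherwise. The collection therefore lies in $\calF(K,N_0,\alpha)$. It remains to show that $\min_{j\ge1}F_j<F_0$ with probability at least $1/4$.

After we project out $Gv_0$, the residuals become $F_j=E\|\Pi_jg\|_2$ for $j\ge1$. Here $\Pi_j$ projects onto the orthogonal complement of the range of a standard Gaussian $(M-1)\times(K-1)$ matrix $A_j$. The vector $g\in\R^{M-1}$ is standard Gaussian and independent of all the $A_j$.

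Corresponding entries of $A_i$ and $A_j$ have correlation $1-\eta^2$, so Lemma~\ref{lm:null} applies with $\sigma\ge\eta$. If $c_1$ is small and $A$ is large, a union bound shows that with probability at least $0.9$,
\[
 \|\Pi_i\Pi_j\|\le C(m/M)^{1/4}\le1/256\qquad\text{for all }i\ne j.
\]

Condition on such matrices, and let $W_j$ be an orthobasis of $\range(\Pi_j)$. Let $g_1,\dots,g_Q\in\R^m$ and $\zeta_0,\dots,\zeta_Q\in\R$ be new independent standard Gaussians. For unit vectors $u\in\R^m$, define
\[
 X_{j,u}=\ip{g_j}{u}+\zeta_0/16,\qquad Y_{j,u}=\ip{W_j^\T g}{u}+\zeta_j/16 .
\]
The two processes have the same covariances within each $j$. Between different values of $j$, the covariances of $X$ equal $1/256$, and those of $Y$ are at most $1/256$. By Proposition~\ref{pr:gordon}, for every $\lambda$,
\[
 \Pb\Big(\min_j\big(\|\Pi_jg\|_2+\zeta_j/16\big)\ge\lambda\Big)\le\Pb\Big(\min_j\|g_j\|_2+\zeta_0/16\ge\lambda\Big).
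\]

By Lemma~\ref{lm:chilower}, $\Pb(\|g_j\|_2\le\sqrt m-q/2)\ge cQ^{-3/8}e^{-q}\ge Q^{-1/2}$. So $\min_j\|g_j\|_2\le\sqrt m-q/2$, except with probability $e^{-\sqrt Q}$. Also, all $|\zeta_j|<2q$, except with probability $2(Q+1)/Q^2$. Taking $\lambda=\sqrt m-3q/8$, we find that with conditional probability at least $0.9$,
\[
 \min_{j\ge1}F_j\le E(\sqrt m-q/4).
\]

Finally, $F_0$ has the law of $(1-\omega)E\chi_m$, and $\chi_m\ge\sqrt m-4$ with probability at least $0.9$. On that event $F_0\ge E(\sqrt m-4-q/8)$, which exceeds $E(\sqrt m-q/4)$ once $q>32$. So with probability at least $0.7$, the gap is at least $\omega E^2\ge cE^2\min\{1,\sqrt{\Lambda_2/m}\}$. \qed

\section{Probability tools}\label{sec:tools}

The following facts are standard; see \cite{Vershynin}. An $L$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\Pb(f-\Ex f>u)\le e^{-u^2/2L^2}$. We have $\sqrt k-1\le\Ex\chi_k\le\sqrt k$ and $\|\chi_k-\sqrt k\|_{\psi_2}\le C$, and the Chernoff bound gives
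\begin{equation}\label{eq:chi}
 \Pb(\chi_k^2\le xk)\le(xe^{1-x})^{k/2},\qquad0<x<1.
\end{equation}
Bernstein's inequality says that a sum of $n$ independent centered variables, each of subexponential norm at most $C$, exceeds $v$ in absolute value with probability at most $2\exp(-c\min\{v^2/n,v\})$. Directly from the definition of the $\psi_2$ norm,
\begin{equation}\label{eq:ind}
 \Pb(\mathcal B)\le2e^{-m/4}\quad\Longrightarrow\quad\|\one_{\mathcal B}\|_{\psi_2}\le\sqrt{8/m}.
\end{equation}

\begin{proposition}[Generic chaining {\cite[Thm.~3.2]{Dirksen15}}]\label{pr:chain}
Let $(X_x)_{x\in T}$ have continuous paths on a separable metric space $(T,\varrho)$. Suppose that $\|X_x\|_{\psi_2}\le A$ and $\|X_x-X_{x'}\|_{\psi_2}\le A\varrho(x,x')$ for all $x,x'$. Then for $t\ge1$,
\[
 \Big\|\sup_x|X_x|\Big\|_{L_t}\le CA\big(\gamma_2(T,\varrho)+\sqrt t\,\big).
\]
By Markov's inequality, the supremum is at most $e$ times this bound with probability at least $1-e^{-t}$.
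\end{proposition}

\begin{proposition}[Subgaussian comparison]\label{pr:compare}
Suppose that $\|\ip{\xi}{v}\|_{\psi_2}\le A\|v\|_2$ for all $v$, and let $g$ be standard Gaussian. For every bounded set $V$ and $t\ge1$,
\[
 \Big\|\sup_{v\in V}|\ip{\xi}{v}|\Big\|_{L_t}\le CA\,\Big\|\sup_{v\in V}|\ip{g}{v}|\Big\|_{L_t}.
\]
\end{proposition}

This well-known bound follows from Proposition~\ref{pr:chain}, the majorizing measure theorem $\gamma_2(V,\|\cdot\|_2)\le C\,\Ex\sup_{v\in V}\ip gv$ \cite[Thm.~2.1.1]{Talagrand}, and the inequality $\sqrt t\,\|v\|_2\le C\|\ip gv\|_{L_t}$.

\begin{proposition}[Gaussian singular values]\label{pr:sv}
Let $B$ be a standard Gaussian $n\times k$ matrix with $n\ge k$.
\begin{enumerate}
\item[(a)] \cite{DS} For $u\ge0$, $\Pb(s_{\min}(B)\le\sqrt n-\sqrt k-u)\le e^{-u^2/2}$.
\item[(b)] \cite{CD}, \cite[Prop.~A.3]{HMT} If $k\ge2$ and $r=n-k+1$, then $\Pb(s_{\min}(B)\le x)\le(ex\sqrt n/r)^r$ for $x>0$.
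\item[(c)] \cite{Szarek,Wei} If $k=n$ and $1\le l\le n/2$, then with probability at least $1-Ce^{-cl}$, at least $l$ singular values of $B$ are at most $Cl/\sqrt n$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Gordon \cite{Gordon}]\label{pr:gordon}
Let $X_{j,u}$ and $Y_{j,u}$ be centered Gaussian processes, continuous in $u$, where $j$ ranges over a finite set and $u$ over a compact set. Suppose that $\Ex X_{j,u}X_{j,v}=\Ex Y_{j,u}Y_{j,v}$, and that $\Ex X_{i,u}X_{j,v}\ge\Ex Y_{i,u}Y_{j,v}$ for $i\ne j$. Then for every $\lambda$,
\[
 \Pb\Big(\min_j\max_uY_{j,u}\ge\lambda\Big)\le\Pb\Big(\min_j\max_uX_{j,u}\ge\lambda\Big).
\]
\end{proposition}

The last two lemmas are elementary and are proved in the appendix.

\begin{lemma}\label{lm:fano}
Let $Q\ge2$, and let $\mu_0,\dots,\mu_Q$ be probability measures with $\frac1Q\sum_{j=1}^Q\KL(\mu_j\|\mu_0)\le(\log Q)/1000$. If $J$ is uniform on $\{1,\dots,Q\}$, then any guess of $J$ based on a sample from $\mu_J$ is correct with probability at most $0.6$.
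\end{lemma}

\begin{lemma}\label{lm:chilower}
For $m\ge C$ and $0\le x\le\sqrt m/2$, we have $\Pb(\chi_m\le\sqrt m-x)\ge c\exp(-\tfrac32x^2-2x)$.
\end{lemma}

\appendix
\section{Proofs of Lemmas~\ref{lm:fano} and \ref{lm:chilower}}

For Lemma~\ref{lm:fano}, we use the inequalities of Fano and Pinsker \cite[Ch.~2]{Tsybakov}. The mutual information between $J$ and the sample is at most the average divergence. If $Q\ge16$, Fano's inequality bounds the probability of success by $1/1000+\log2/\log Q<0.6$. If $Q<16$, we compare each $\mu_j$ with $\mu_0$ in total variation. Pinsker's and Jensen's inequalities then bound the probability by $1/Q+\sqrt{(\log16)/2000}<0.6$.

For Lemma~\ref{lm:chilower}, let $s=x/\sqrt m$ and $r=1-s$, and let $g\in\R^m$ be standard Gaussian. A change of variables gives
\[
 \Pb(\|g\|_2\le r\sqrt m)=r^m\,\Ex\big[e^{(1-r^2)\|g\|_2^2/2};\ \|g\|_2^2\le m\big].
\]
By the central limit theorem, $m-2\sqrt m\le\|g\|_2^2\le m$ with probability at least $c$. We restrict the expectation to this event and use $\log r\ge-s-s^2$. The probability is then at least
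\[
 c\exp\big(-m(s+s^2)+(s-s^2/2)(m-2\sqrt m)\big)\ge c\exp\big(-\tfrac32x^2-2x\big).
\]

\end{document}
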